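# Exact minimax rates for Gibbs density forests at every smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ma proved that Gibbs density forests are minimax up to logarithms on anisotropic Hölder classes of smoothness at most 2. They assume that the density is bounded below and that its gradient vanishes at the boundary. We remove both assumptions and the logarithms by changing only the cut points and the prior. Our bounds hold at any fixed temperature and cover the MAP forest. We then show that forests of separately fitted trees saturate at smoothness 2, even with unequal weights. Finally, we pass this barrier by fitting the last $d$ levels of each tree to a thinned sample. The resulting equal-weight forest is adaptive and minimax up to constants for densities bounded below in anisotropic Hölder and Besov classes of every smoothness. For fixed $d$, its Gibbs posterior can be computed exactly in nearly quadratic time.

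## 1. Setting and previous results

We observe $n\ge4$ independent points from a density $f$ on $\Omega=[0,1]^d$. Put $F(A)=\int_Af$ and
$$\rho^2(f,g)=\int(\sqrt f-\sqrt g)^2,\qquad \mathrm{KL}(f,g)=\int f\log\frac fg,\qquad \chi^2(f,g)=\int\frac{f^2}g-1 .$$
Recall that $\rho^2\le \mathrm{KL}\le\chi^2$ and $\rho^2(f,g)\le\|f-g\|_1\le2\rho(f,g)$.

### 1.1 Gibbs density forests

Following [1], split the data into a *leaf sample* of size $n_0$ and a *validation sample* of size $n_1$. Every part of a split has size at least $n/4$.

A *tree* $T$ is a recursive binary partition of $\Omega$ into boxes of positive volume. The operator $\Pi_T$ averages a function over each leaf. Fix $a\in(0,1]$. In the *Pólya fit* $\tilde f_T$, a node containing $N$ points of the leaf sample passes the fraction $(N'+a)/(N+2a)$ of its mass to a child containing $N'$ of them. The fit is constant on leaves.

A *forest* $\mathcal E$ consists of trees $T_b$ and weights $v_b\ge0$ that sum to 1. Let $D_{\mathcal E}$ be its largest depth, and put
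$$f_{\mathcal E}=\sum_bv_b\Pi_{T_b}f,\qquad \tilde f_{\mathcal E}=\sum_bv_b\tilde f_{T_b}.$$

Take a finite family of forests and numbers $\Delta_{\mathcal E}$ with $\sum e^{-\Delta_{\mathcal E}}\le1$. Fix any $\eta>0$ and $\gamma\ge2\eta+2$. The Gibbs posterior is
$$\lambda(\mathcal E)\ \propto\ e^{-\gamma\Delta_{\mathcal E}}\prod_{Y\in\text{validation sample}}\tilde f_{\mathcal E}(Y)^\eta .$$
In the notation of [1], $\eta=\psi n/n_1$. The *predictive forest* is $\sum\lambda(\mathcal E)\tilde f_{\mathcal E}$. The *MAP forest* is $\tilde f_{\hat{\mathcal E}}$, where $\hat{\mathcal E}$ maximizes $\lambda$.

We bound the single quantity
$$\mathcal L=\max\Big\{\rho^2(f,\tilde f_{\hat{\mathcal E}}),\ \frac1{\eta n_1}\log\sum_{\mathcal E}\lambda(\mathcal E)e^{\eta n_1\rho^2(f,\tilde f_{\mathcal E})}\Big\}\le2 .$$
It dominates the squared Hellinger loss of the MAP forest and, by Jensen's inequality, that of the predictive forest. It also controls contraction, since $\lambda\{\rho^2(f,\tilde f_{\mathcal E})\ge\mathcal L+t\}\le e^{-\eta n_1t}$. All constants may depend on $a,\eta,\gamma$.

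### 1.2 Function classes

For $\alpha\in(0,\infty)^d$ put $s=(\sum_l1/\alpha_l)^{-1}$. This is $\bar\alpha/d$ in [1].

The Hölder class $\mathcal H(\alpha,L,\kappa)$, where $\kappa\ge0$, consists of the densities $f\ge\kappa$ with the following property. On each line parallel to axis $l$, the derivatives of orders $0,\dots,\lceil\alpha_l\rceil-1$ are bounded by $L$, and the last is Hölder with exponent $\alpha_l-\lceil\alpha_l\rceil+1$ and constant $L$.

The Besov class $\mathcal B(\alpha,p,L,\kappa)$ consists of the densities with $\kappa\le f\le L$ and $\|\nabla_{l,t}^{r+1}f\|_p\le Lt^{\alpha_l}$ for all $l$ and $t>0$. Here $r=\lceil\max_l\alpha_l\rceil$, and $\nabla_{l,t}$ is the difference operator of step $t$ along axis $l$. The norm is taken where the difference is defined. We have $\mathcal H(\alpha,L,\kappa)\subset\mathcal B(\alpha,p,C_\alpha L,\kappa)$.

### 1.3 Best previous results

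Liu and Ma [1, Theorem 5.2] bound the squared Hellinger loss of the predictive forest by $n^{-2s/(2s+1)}(\log n)^{O(1)}$, in probability. They assume that all $\alpha_l\le2$, that $\kappa>0$, and that $|\nabla f(x)|\lesssim\operatorname{dist}(x,\partial\Omega)$. They also take $\eta=O(1/\log n)$ and truncate the Pólya tree prior. Without the boundary condition, each $\alpha_l$ in their rate becomes $\min(\alpha_l,3/2)$. They leave the MAP forest open.

The other results for forests that I know of are these.

- Randrianarisoa [2] reaches every Hölder smoothness for $d=1$, up to logarithms, by averaging shifted copies of one random Pólya tree.
- In regression, the purely random forests of [3, 4] reach smoothness 2 away from the boundary, but only $3/2$ on the whole cube. Higher isotropic smoothness has been reached with signed weights [5] or with polynomials in the leaves [6].
- The anisotropic results for trees and ensembles in [7, 8, 9] require $\alpha_l\le1$.

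For general estimators the rates are classical. Birgé [10] showed that Hellinger rates change when the density is not bounded below. Akakpo [11] obtained anisotropic Besov adaptation with dyadic piecewise polynomials. What is new below is that these rates are attained, adaptively and without logarithms, by equal-weight averages of piecewise constant tree densities.

## 2. New results

| | Liu–Ma | Theorem 2 | Theorem 4 |
|---|---|---|---|
| Smoothness | Hölder, $\alpha_l\le2$ | Hölder, $\alpha_l\le2$ | Hölder and Besov, all $\alpha$ |
| Boundary condition | required | none | none |
| Lower bound on $f$ | required | none | required |
| Logarithmic loss | yes | none | none |
| MAP forest covered | no | yes | yes |
| Fit of each tree | Pólya | Pólya | Pólya, last $d$ levels thinned |

### 2.1 An oracle inequality for every density

**Theorem 1.** For every density $f$ and every family of forests,
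$$\mathbb E\mathcal L\le\min_{\mathcal E}\Big\{2\,\mathrm{KL}(f,f_{\mathcal E})+\frac{5\cdot2^{D_{\mathcal E}}}{a\,n_0}+\frac{\gamma\Delta_{\mathcal E}}{\eta n_1}\Big\}=:\epsilon_n^2 .\tag{1}$$
Suppose also that $\Delta_{\mathcal E}\ge2^{D_{\mathcal E}}$ for all $\mathcal E$, and let $K_n\to\infty$. Then, with probability tending to 1,
$$\lambda\{\rho(f,f_{\mathcal E})\ge K_n\epsilon_n\}\le\exp(-cK_n^2n\epsilon_n^2).$$

The second statement is contraction on forest topologies in the sense of [1, Theorem 5.1].

### 2.2 Warped forests

Let $\omega(t)=3t^2-2t^3$ on $[0,1]$, extended by 0 on the left and 1 on the right. For $k\ge1$ put $m=2^k-1$ and $h=1/m$. For each shift $i\in\{1,\dots,m\}$, cut $[0,1]$ into $2^k$ intervals at the points
$$\omega\big(jh+(i-\tfrac12)h^2\big),\qquad j=0,\dots,m-1 .$$
For $k=0$ use only the trivial partition. Cells near $x$ have length of order $h\sqrt{x(1-x)}+h^2$, the usual endpoint scale of polynomial approximation [12].

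For $\mathbf k\in\mathbb N_0^d$, the *warped forest* $\mathcal E_{\mathbf k}$ gives equal weight to all products of such partitions, with level $k_l$ on axis $l$. Each product is a complete binary tree of depth $|\mathbf k|=\sum k_l$, and there are at most $2^{|\mathbf k|}$ trees.

Use all $\mathbf k$ with $2^{|\mathbf k|}\le n$, and set $\Delta_{\mathbf k}=2^{|\mathbf k|}+|\mathbf k|\log d$. At most $d^D$ vectors have $|\mathbf k|=D$, so $\sum e^{-\Delta_{\mathbf k}}\le\sum_De^{-2^D}<1$.

**Theorem 2.** For this family, all $\alpha\in(0,2]^d$, $L\ge1$ and $\kappa\in[0,1]$,
$$\sup_{f\in\mathcal H(\alpha,L,\kappa)}\mathbb E\mathcal L\le C\min\Big\{\Big(\frac{d^2L^2}\kappa\Big)^{\frac1{2s+1}}n^{-\frac{2s}{2s+1}},\ (dL)^{\frac1{s+1}}n^{-\frac s{s+1}}\Big\}.$$
The constant $C$ depends only on $a,\eta,\gamma$.

For positive twice differentiable densities with no boundary condition, this improves the bound of [1] from $n^{-3/(3+d)}(\log n)^{O(1)}$ to $n^{-4/(4+d)}$.

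### 2.3 Saturation at smoothness 2

The Discussion of [1] suggests that unequal weights might give every smoothness. The next theorem shows that they do not help while the trees are fitted as in Section 1.1.

**Theorem 3.** Let $f$ be a $C^\infty$ density with $\frac12\le f\le\frac32$. Suppose that $f$ is affine on some cube, with all slopes nonzero. (It may be constant near $\partial\Omega$.)

(a) Every forest satisfies $\rho(f,f_{\mathcal E})\ge c_f2^{-2D_{\mathcal E}/d}$, where $c_f>0$.

(b) Take any sequence of families with $\Delta_{\mathcal E}\ge2^{D_{\mathcal E}}$ and $\epsilon_n^2=O(n^{-4/(d+4)})$. Let $\hat f$ be the MAP or the predictive forest. Then
$$\lim_{c\downarrow0}\ \limsup_{n\to\infty}\ \mathbb P\big\{\rho(f,\hat f)\le c\,n^{-2/(d+4)}\big\}=0 .$$

The condition on $\epsilon_n$ holds whenever the family contains the warped forests with $\Delta_{\mathbf k}=O(2^{|\mathbf k|})$, whatever else it contains.

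### 2.4 Thinned forests

Reweighting the data is a known way to reduce the bias of nonnegative kernel estimators [13]. We use a version fitted to an exact identity for random cuts (Lemma 10).

Let $\phi_j$, $j\in\{0,\dots,r\}^d$, be the orthonormal tensor Legendre polynomials on $\Omega$, and let $\mathcal P_r$ be their span. For $q=\sum c_j\phi_j$ define
$$q^\sharp=\sum_j\mu_jc_j\phi_j,\qquad \mu_j=\prod_{l=1}^d\max\{1,j_l(j_l+1)\}.$$
For $u\in(0,1)^d$, the *crown* $S_u$ is the tree of depth $d$ that cuts axis $l$ at $u_l$ on level $l$.

Set aside a third part of the data, the *pilot sample*. Draw independent uniform points $U_1,\dots,U_n\in\Omega$. Attach an independent uniform mark in $[0,1]$ to each point of the leaf sample. Expectations include this randomness.

Put $J=\lceil\log_2n\rceil$. A *dyadic tree* is one that cuts only at midpoints. A candidate forest is indexed by an order $r\in\{1,\dots,J\}$ and a dyadic tree $\mathcal A$ of depth at most $J$, called the *trunk*. Write $|\mathcal A|$ for its number of leaves. The forest is fitted as follows.

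1. Give the trunk leaves their Pólya masses $\tilde F(Q)$, using the whole leaf sample.
2. Identify each trunk leaf $Q$ affinely with $\Omega$. Let $\hat q=1+\sum_{j\ne0}\hat c_j\phi_j$, where $\hat c_j$ is the mean of $\phi_j$ over the pilot points in $Q$, or 0 if there are none.
3. Let $[\,\cdot\,]$ denote clipping to $[\frac12,\frac32]$. Retain a leaf-sample point $Y\in Q$ if its mark is at most
$$w(Y)=\frac{[\hat q^\sharp(Y)]}{3\,[\hat q(Y)]}\in\big[\tfrac19,1\big].$$
4. Tree $b$ is the trunk with the crown $S_{U_b}$ attached to every leaf $Q$. It distributes $\tilde F(Q)$ by the Pólya fit of the crown to the retained points in $Q$.
5. Let $\tilde f_{\mathcal A,r}$ be the unweighted average of these $n$ tree densities.

Set $\Delta_{\mathcal A,r}=(2|\mathcal A|-1)\log(d+1)+r$. Listing the nodes in preorder, each labelled "stop" or by an axis, is a prefix code. Hence $\sum e^{-\Delta_{\mathcal A,r}}\le1$. Define $\lambda$ and $\mathcal L$ as before.

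**Theorem 4.** Let $0<\kappa\le f\le L$.

(a) Let $r\ge1$, let $\mathcal A$ be a dyadic tree of any depth, and let $P$ be a polynomial of degree at most $r$ in each variable on each leaf of $\mathcal A$. Then
$$\mathbb E\mathcal L\le C(d,r,L,\kappa)\Big(\|f-P\|_2^2+\frac{|\mathcal A|}n\Big).$$

(b) For every $\alpha\in(0,\infty)^d$ and $p\in[1,\infty]$ with $s>1/p-1/2$,
$$\sup_{f\in\mathcal B(\alpha,p,L,\kappa)}\mathbb E\mathcal L\le C(\alpha,p,L,\kappa)\,n^{-2s/(2s+1)} .$$
In particular this rate holds on every $\mathcal H(\alpha,L,\kappa)$ with $\kappa>0$.

(c) The MAP forest, a draw from $\lambda$, and the predictive density at a given point can each be computed exactly in $O_d(n^2\log^{d+1}n)$ real arithmetic operations.

Neither procedure uses $\alpha,p,L$ or $\kappa$. The union of the two families, with $\log2$ added to each $\Delta$, satisfies Theorems 2 and 4(a,b) simultaneously, by Lemma 6. For $\kappa=0$ and some $\alpha_l>2$, we do not claim the optimal rate.

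Both rates are optimal. We include the standard argument to show that the dependence on $\kappa$ in Theorem 2 is also sharp.

**Proposition 5.** For each $\alpha\in(0,\infty)^d$ there are $L_0,c>0$ such that, for all $n$, $L\ge L_0$ and $\kappa\in[0,\frac12]$,
$$\inf_{\hat f}\sup_{f\in\mathcal H(\alpha,L,\kappa)}\mathbb E\rho^2(f,\hat f)\ge c\min\big\{\kappa^{-\frac1{2s+1}}n^{-\frac{2s}{2s+1}},\ n^{-\frac s{s+1}}\big\}.$$

## 3. Proof of Theorem 1

The first lemma is a form of the argument of Barron and Cover [14] and Zhang [15].

**Lemma 6.** Let the $\tilde f_{\mathcal E}$ be any positive random densities, jointly independent of the validation sample. Put
$$I=\min_{\mathcal E}\Big\{\mathbb E\,\mathrm{KL}(f,\tilde f_{\mathcal E})+\frac{\gamma\Delta_{\mathcal E}}{\eta n_1}\Big\},\qquad G_{\mathcal E}=\eta n_1\rho^2(f,\tilde f_{\mathcal E})+\Delta_{\mathcal E}.$$
There is a random variable $X\ge0$ with $\mathbb EX\le\eta n_1I$ such that
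$$G_{\hat{\mathcal E}}\le X,\qquad\sum_{\mathcal E}\lambda(\mathcal E)e^{G_{\mathcal E}}\le e^X .\tag{2}$$
In particular $\mathbb E\mathcal L\le I$.

*Proof.* Assume $I<\infty$, and let $*$ denote a minimizer. Put $\ell_{\mathcal E}=\sum\log(\tilde f_{\mathcal E}/f)(Y)$, summed over the validation sample. Put $W_{\mathcal E}=\eta\ell_{\mathcal E}-\gamma\Delta_{\mathcal E}$, so that $\lambda\propto e^W$. Define
$$Z=\log\sum_{\mathcal E}\exp\big\{\tfrac12\ell_{\mathcal E}+\tfrac12n_1\rho^2(f,\tilde f_{\mathcal E})-\Delta_{\mathcal E}\big\}.$$
Given the fits, $e^{\ell_{\mathcal E}/2}$ has mean $(1-\rho^2(f,\tilde f_{\mathcal E})/2)^{n_1}$. Hence $\mathbb Ee^Z\le1$ and $\mathbb EZ\le0$.

Let $X=2\eta Z-W_*$. Then $\mathbb EX\le\eta n_1I$. Each summand is at most $e^Z$, and $\gamma-2\eta\ge2$, so
$$W_{\mathcal E}-W_*\le X-G_{\mathcal E}-\Delta_{\mathcal E}.$$
The left side is nonnegative at $\hat{\mathcal E}$. This gives $X\ge G_{\hat{\mathcal E}}\ge0$. Also $\lambda(\mathcal E)\le e^{W_{\mathcal E}-W_*}$, which gives the second inequality in (2). ∎

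**Lemma 7.** Let $g$, $g_b$ and $\tilde g_b>0$ be densities. Put $\bar g=\sum v_bg_b$ and $\tilde g=\sum v_b\tilde g_b$. Then
$$\mathrm{KL}(g,\tilde g)\le2\,\mathrm{KL}(g,\bar g)+\sum_bv_b\chi^2(g_b,\tilde g_b).$$

*Proof.* Assume the right side is finite. By Jensen's inequality,
$$\mathrm{KL}(g,\tilde g)-2\,\mathrm{KL}(g,\bar g)=\int g\log\frac{\bar g^2}{g\tilde g}\le\log\int\frac{\bar g^2}{\tilde g}\le\chi^2(\bar g,\tilde g).$$
Now use the joint convexity of $\chi^2$. ∎

The next bound is what removes the logarithms, the truncation and the bounds on $f$.

**Lemma 8.** Let $T$ have depth at most $D$. Let $\tilde g_T$ be its Pólya fit to $N\ge0$ independent points from any density $g$. Then
$$\mathbb E\chi^2(\Pi_Tg,\tilde g_T)\le\frac{5\cdot2^D}{a(N+5)}.$$

*Proof.* Let $V_D(N)$ be the supremum of $1+\mathbb E\chi^2$ over all such $T$ and $g$. Put $A_D=5(2^D/a-1)$, so that $A_{D+1}=2A_D+5$. It suffices to prove
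$$V_D(N)\le\frac{N+2a}{N+2}\Big(1+\frac{A_D}{N+5}\Big).\tag{3}$$
We use induction on $D$. Since $V_0=1$, the case $D=0$ follows from $2a(N+5)\le5(N+2a)$. The right side of (3) increases with $D$, so this also handles the trivial tree at every depth.

Consider a nontrivial tree of depth at most $D+1$. A child of the root with probability $\theta$ contains $K\sim\mathrm{Bin}(N,\theta)$ points. Its leaves contribute at most
$$(N+2a)\,\mathbb E\frac{\theta^2V_D(K)}{K+a}\le(N+2a)\,\mathbb E\Big[\frac{\theta^2}{K+1}\Big(1+\frac{A_D}{K+5}\Big)\Big].$$
Here we used (3) and $\frac{K+2a}{K+a}\le\frac{K+2}{K+1}$, which holds because $a\le1$.

For $B\sim\mathrm{Bin}(N+2,\theta)$ we have
$$\theta^2\,\mathbb P(K=k)=\frac{(k+1)(k+2)}{(N+1)(N+2)}\,\mathbb P(B=k+2).$$
Put $\xi(x)=\mathbf 1_{\{x\ge2\}}\,x/(x+3)$. Apply the identity to both children, using $N+2-B$ for the second. Their total contribution is at most
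$$\frac{N+2a}{(N+1)(N+2)}\Big(N+2+A_D\,\mathbb E\big[\xi(B)+\xi(N+2-B)\big]\Big).$$

For $N\ge1$, concavity of $x/(x+3)$ bounds the square bracket by $\frac{2(N+2)}{N+8}\le\frac{2(N+1)}{N+5}$. For $N=0$ the bracket is at most $\frac25$, which is the same final bound. Also $N+2\le(N+1)(1+\frac5{N+5})$. Substituting gives (3) with $2A_D+5$ in place of $A_D$. ∎

Lemmas 7 and 8 give $\mathbb E\,\mathrm{KL}(f,\tilde f_{\mathcal E})\le2\,\mathrm{KL}(f,f_{\mathcal E})+5\cdot2^{D_{\mathcal E}}/(an_0)$. Thus $I\le\epsilon_n^2$, and Lemma 6 proves (1).

For the contraction statement, let $f^\circ_{\mathcal E}$ be the forest of raw histograms of the leaf sample. In each tree, replace the Pólya fractions by the empirical ones, one node at a time from the root down. A node with $N\ge1$ points then has mass $N/n_0$, and its fraction changes by at most $a/N$. Empty nodes have no mass. Therefore
$$\|\tilde f_{\mathcal E}-f^\circ_{\mathcal E}\|_1\le2\cdot2^{D_{\mathcal E}}/n_0 .\tag{4}$$

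Agrawal [16] proved that the empirical law $\hat\pi$ of $N$ draws from a law $\pi$ on $M$ points satisfies $\mathbb Ee^{tN\mathrm{KL}(\hat\pi,\pi)}\le(1-t)^{-(M-1)}$ for $0\le t<1$. Taking $t=\frac12$ and using convexity gives
$$\mathbb E\exp\{\tfrac12n_0\rho^2(f^\circ_{\mathcal E},f_{\mathcal E})\}\le e^{\Delta_{\mathcal E}}.$$
So, with probability at least $1-e^{-K_n}$, all forests satisfy $n_0\rho^2(f^\circ_{\mathcal E},f_{\mathcal E})\le4\Delta_{\mathcal E}+2K_n$. On this event, (4) and the triangle inequality give $n\rho^2(f,f_{\mathcal E})\le C(G_{\mathcal E}+K_n)$.

Finally, $n\epsilon_n^2\ge1$, and $X\le K_nn\epsilon_n^2$ with probability tending to 1. Markov's inequality applied to (2) completes the proof. ∎

## 4. Proof of Theorem 2

**Lemma 9.** Let $f\in\mathcal H(\alpha,L,\kappa)$ with $\alpha\in(0,2]^d$. Put $\beta=18L\sum_l2^{-k_l\alpha_l}$ and $\mathcal E=\mathcal E_{\mathbf k}$. Then
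$$\|f-f_{\mathcal E}\|_\infty\le\beta,\qquad\chi^2(f,f_{\mathcal E})\le\min(\beta,\beta^2/\kappa).$$

*Proof.* First let $d=1$. The case $k=0$ is immediate, so take $k\ge1$. Since $\omega'(0)=\omega'(1)=0$, the derivative $\omega'$ is 6-Lipschitz on all of $\mathbb R$. It is bounded by $\frac32$.

Fix $x=\omega(t)$ with $0<t<1$. Under shift $i$, the cell containing $x$ is $[\omega(t_i),\omega(t_i+h))$. As $i$ varies, $t_i$ runs through the $m$ points of $h^2(\mathbb Z+\frac12)$ in $(t-h,t]$. This description includes the two end cells, because $\omega$ is constant outside $[0,1]$.

Each cell has length at most $\frac32h\le3\cdot2^{-k}$, which settles the case $\alpha\le1$. For $1<\alpha\le2$, let $c_i$ be the midpoint of the cell. Taylor's formula for $\omega$ gives
$$\big|c_i-x-\omega'(t)(t_i+\tfrac h2-t)\big|\le\tfrac32\big\{(t-t_i)^2+(t_i+h-t)^2\big\}\le\tfrac32h^2 .$$
The mean of the $t_i$ is within $h^2/2$ of $t-h/2$. So the mean of the $c_i$ is within $\frac94h^2\le9\cdot4^{-k}$ of $x$.

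The average of $f$ over cell $i$ differs from $f(x)+f'(x)(c_i-x)$ by at most $L(3\cdot2^{-k})^\alpha$. Averaging over $i$ gives the bound $18L2^{-k\alpha}$.

For general $d$, write $f_{\mathcal E}=R_1\cdots R_df$, where $R_l$ is the univariate forest operator on axis $l$. Each $R_l$ is a contraction in the sup norm. The first claim follows from
$$f-f_{\mathcal E}=\sum_lR_1\cdots R_{l-1}(f-R_lf).\tag{5}$$

Since $f_{\mathcal E}\ge\kappa$, we get $\chi^2\le\beta^2/\kappa$. For the other bound, integrate over $\{f>0\}$ and use the convexity of $1/x$:
$$\chi^2(f,f_{\mathcal E})=\int\frac{f(f-f_{\mathcal E})}{f_{\mathcal E}}\le\beta\int\frac f{f_{\mathcal E}}\le\beta\sum_bv_b\int\frac f{\Pi_{T_b}f}\le\beta .\qquad∎$$

To prove the theorem, put
$$M=\min\big\{(nd^2L^2/\kappa)^{1/(2s+1)},\ (ndL)^{1/(s+1)}\big\}.$$
The claim is that $\mathbb E\mathcal L\le CM/n$. Since $\mathcal L\le2$, we may assume $M\le n$.

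Take $k_l=\lfloor(s/\alpha_l)\log_2M\rfloor$. Then $2^{|\mathbf k|}\le M$ and $\beta\le72dLM^{-s}$, so $\min(\beta,\beta^2/\kappa)\le72^2M/n$. Since $s\le2$, we have $M\ge d^{1/3}$. Hence $\Delta_{\mathbf k}\le M+3(\log_2M)\log M\le CM$. Now apply (1). ∎

## 5. Proof of Theorem 3

**(a)** Let $Q_0$ be the cube on which $f$ is affine. Let $T$ have depth at most $D$. Its leaves cut $Q_0$ into at most $2^D$ boxes $A$. On a box with sides $h_l$, the variance of $f$ is $\frac1{12}\sum_l(\partial_lf)^2h_l^2\ge c|A|^{2/d}$. By convexity,
$$\|f-\Pi_Tf\|_2^2\ge c\sum_A|A|^{1+2/d}\ge c'2^{-2D/d}.$$
Each $\Pi_T$ is an orthogonal projection, so
$$\sigma_{\mathcal E}^2:=\langle f,f-f_{\mathcal E}\rangle=\sum_bv_b\|f-\Pi_{T_b}f\|_2^2\ge c'2^{-2D_{\mathcal E}/d}.\tag{6}$$
Every density $g$ satisfies $\langle f,f-g\rangle\le\frac32\|f-g\|_1\le3\rho(f,g)$. This proves (a).

**(b)** The variable $\zeta=(f-f_{\mathcal E})(Y)$ satisfies $|\zeta|\le1$ and $\mathbb E\zeta=\sigma_{\mathcal E}^2$. By (6) and convexity, $\mathbb E\zeta^2\le\frac32\sigma_{\mathcal E}^2$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, we get $\mathbb Ee^{-\zeta/3}\le e^{-\sigma_{\mathcal E}^2/6}$.

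Let $\mathbb P_0$ be the empirical measure of the leaf sample. Chernoff's inequality and a union bound show that, with probability at least $1-1/n$,
$$\mathbb P_0(f-f_{\mathcal E})\ge\tfrac12\sigma_{\mathcal E}^2-3(\Delta_{\mathcal E}+\log n)/n_0\quad\text{for all }\mathcal E .$$
Moreover $\langle f,f^\circ_{\mathcal E}\rangle=\mathbb P_0f_{\mathcal E}$ and $\int f^2-\mathbb P_0f=O_P(n^{-1/2})$. Combining these facts with (4), (6) and $\Delta_{\mathcal E}\ge2^{D_{\mathcal E}}$ gives
$$\langle f,f-\tilde f_{\mathcal E}\rangle\ge c\,\Delta_{\mathcal E}^{-2/d}-6\Delta_{\mathcal E}/n_0-O_P(n^{-1/2}),$$
uniformly in $\mathcal E$.

The right side is convex and decreasing in $\Delta_{\mathcal E}$. By (2) and Jensen's inequality, both $\Delta_{\hat{\mathcal E}}$ and $\sum\lambda(\mathcal E)\Delta_{\mathcal E}$ are at most $X$. So for either estimator,
$$3\rho(f,\hat f)\ge cX^{-2/d}-6X/n_0-O_P(n^{-1/2}).$$
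By hypothesis $X=O_P(n^{d/(d+4)})$. The first term on the right is therefore at least of order $n^{-2/(d+4)}$ in probability. The other two are $o_P(n^{-2/(d+4)})$. ∎

## 6. Proof of Theorem 4

Write $\Pi_u=\Pi_{S_u}$ and $\|\cdot\|=\|\cdot\|_2$. Constants may depend on $d,r,L,\kappa$. We use the elementary bound
$$\mathbb E\frac1{N+1}\le\frac1{m\theta}\quad\text{for }N\sim\mathrm{Bin}(m,\theta).\tag{7}$$

### 6.1 Random crowns are diagonal in the Legendre basis

**Lemma 10.** If $U$ is uniform on $\Omega$, then $\mathbb E\,\Pi_Uq^\sharp=q$ for all $q\in\mathcal P_r$.

*Proof.* By the tensor structure, it suffices to take $d=1$ and show that $\mathbb E\Pi_U\phi_j=\phi_j/(j(j+1))$ for $j\ge1$. Put $G(x)=\int_0^x\phi_j$, so $G(1)=0$. Then
$$\mathbb E\Pi_U\phi_j(x)=\int_x^1\frac{G(u)}u\,du-\int_0^x\frac{G(u)}{1-u}\,du .$$
Its derivative is $-G(x)/(x(1-x))$. Integrating Legendre's equation $(x(1-x)\phi_j')'=-j(j+1)\phi_j$ shows that this equals $\phi_j'(x)/(j(j+1))$. The two functions thus have the same derivative, and both have integral zero. ∎

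### 6.2 One trunk leaf

The map $q\mapsto q^\sharp$ is linear on a finite-dimensional space. It fixes constants and preserves integrals. So there is $\delta=\delta(d,r)\in(0,\frac12]$ such that $\|q-1\|_\infty\le\delta$ implies $\|q^\sharp-1\|_\infty\le\frac12$.

Fix a trunk leaf $Q$, identified with $\Omega$. Let $g_Q$ be the conditional density of an observation in $Q$. Let $\tilde g_Q$ be the average of the $n$ fitted crown densities.

**Lemma 11.** If $q\in\mathcal P_r$, $\int q=1$ and $\|q-1\|_\infty\le\delta$, then
$$\mathbb E\,\mathrm{KL}(g_Q,\tilde g_Q)\le C\Big(\|g_Q-q\|^2+\frac1{nF(Q)}\Big).$$

*Proof.* Write $g=g_Q$ and $R=L/\kappa$, so that $1/R\le g\le R$. Condition on the pilot sample and on $U_1,\dots,U_n$. The number of retained points is binomial, with $n_0$ trials and success probability at least $F(Q)/9$. Given their number, these points are independent with density
$$g_w=\frac{3wg}z,\qquad z=\int3wg .$$
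Since $\frac19\le w\le1$, we have $1/(9R)\le g_w\le9R$.

We first show that $g_w$ is close to $q^\sharp$. Write
$$3wg-q^\sharp=\frac{[\hat q^\sharp]}{[\hat q]}\big(g-[\hat q]\big)+\big([\hat q^\sharp]-q^\sharp\big).$$
Clipping is 1-Lipschitz and fixes both $q$ and $q^\sharp$. Hence
$$\varepsilon:=\|3wg-q^\sharp\|\le3\|g-q\|+(3+\max_j\mu_j)\|\hat q-q\| .$$
Since $\int q^\sharp=1$, we have $|z-1|\le\varepsilon$. As $g_w-3wg=(1-z)g_w$, it follows that $\|g_w-q^\sharp\|\le(1+9R)\varepsilon$.

Put $\bar g=n^{-1}\sum_b\Pi_{U_b}g_w$. Each $\Pi_u$ is an $L^2$ contraction, so
$$\|g-\bar g\|\le\|g-q\|+\Big\|q-\frac1n\sum_b\Pi_{U_b}q^\sharp\Big\|+(1+9R)\varepsilon .$$
By Lemma 10, the middle term has mean square at most $\|q^\sharp\|^2/n\le9/(4n)$. Also $\bar g\ge1/(9R)$, so $\mathrm{KL}(g,\bar g)\le9R\|g-\bar g\|^2$.

Now apply Lemma 7 with $g_b=\Pi_{U_b}g_w$. By Lemma 8 and (7), each $\chi^2$ term has mean at most $45\cdot2^d/(an_0F(Q))$. Thus
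$$\mathbb E\,\mathrm{KL}(g,\tilde g_Q)\le C\Big(\|g-q\|^2+\mathbb E\|\hat q-q\|^2+\frac1{nF(Q)}\Big).\tag{8}$$

Finally, let $c_j=\langle g,\phi_j\rangle$. Given $N\ge0$ pilot points in $Q$, the mean of $(\hat c_j-c_j)^2$ is at most $2\|\phi_j\|_\infty^2/(N+1)$. Also $\|\sum c_j\phi_j-q\|\le\|g-q\|$. By (7),
$$\mathbb E\|\hat q-q\|^2\le2\|g-q\|^2+\frac C{nF(Q)}.\qquad∎$$

### 6.3 Proof of part (a)

If $r>J$, then $n<2^r$ and the claim follows from $\mathcal L\le2$. So assume $r\le J$.

*Step 1: make the polynomials nearly flat.* Replace $P$ on each leaf by the $L^2$ projection of $f$. This can only reduce $\|f-P\|$. After the leaf is rescaled to $\Omega$, this polynomial has $L^2$ norm at most $L$, so its gradient is bounded by $C_{d,r}L$.

Bisect each leaf a constant number of times along every axis, until $P$ oscillates by at most $\delta\kappa$ on each new leaf. Then cut the tree off at depth $J$, and set $P=0$ on each leaf created by this cut. Such a leaf has volume at most $1/n$, so it adds at most $L^2/n$ to $\|f-P\|^2$.

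These changes increase $\|f-P\|^2+|\mathcal A|/n$ by at most a constant factor. We may therefore assume that $\mathcal A$ is an admissible trunk and that $P$ oscillates by at most $\delta\kappa$ on each leaf.

*Step 2: decompose the divergence.* For an internal trunk node $A$, let $\theta_A$ and $\tilde\theta_A$ be the true and fitted conditional laws on its two children. The chain rule gives
$$\mathrm{KL}(f,\tilde f_{\mathcal A,r})=\sum_{A\text{ internal}}F(A)\,\mathrm{KL}(\theta_A,\tilde\theta_A)+\sum_{Q\text{ leaf}}F(Q)\,\mathrm{KL}(g_Q,\tilde g_Q).$$
By Lemma 8 with $D=1$ and by (7), each term of the first sum has mean at most $10/(an_0)$.

On a leaf $Q$, let $\bar f\ge\kappa$ and $\bar P$ be the means of $f$ and $P$. After rescaling, $q=1+(P-\bar P)/\bar f$ satisfies the hypotheses of Lemma 11. The difference $g_Q-q$ is the centered version of $(f-P)/\bar f$. Hence
$$F(Q)\|g_Q-q\|^2\le\kappa^{-1}\int_Q(f-P)^2 .$$
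Summing gives $\mathbb E\,\mathrm{KL}(f,\tilde f_{\mathcal A,r})\le C(\|f-P\|^2+|\mathcal A|/n)$. Since $\Delta_{\mathcal A,r}\le C|\mathcal A|$, Lemma 6 completes the proof. ∎

*Remark.* The pilot sample can be dropped at the cost of one logarithm. Treat the $\hat c_j$ on each trunk leaf as parameters of the Gibbs posterior, ranging over $n^{-1/2}\mathbb Z\cap[-1,1]$. Add $|\mathcal A|(r+1)^d\log(2\sqrt n+1)$ to $\Delta_{\mathcal A,r}$. Taking $\hat q$ in (8) to be the rounding of $q$ gives part (a) with $|\mathcal A|\log n$ in place of $|\mathcal A|$.

### 6.4 Proof of part (b)

This is a tree approximation argument of the kind used in [11, 17]. We may assume $p\le2$, since the classes shrink as $p$ grows. Take $r=\lceil\max_l\alpha_l\rceil$.

Let $\mathcal G_j$ be the grid with $2^{\lfloor js/\alpha_l\rfloor}$ equal intervals on axis $l$. It has at most $2^j$ boxes, each of volume at least $2^{-j}$. Each box has at most $2^d$ children in $\mathcal G_{j+1}$. We regard boxes on different levels as distinct. Let $P_j$ be the $L^2$ projection of $f$ onto the piecewise polynomials on $\mathcal G_j$ of degree at most $r$ in each variable.

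We use Whitney's theorem in its averaged form [12, Chapters 6 and 12]. Let $g\in L^p[0,1]$, and take a uniform partition of mesh $h$. The $p$-th power of the $L^p$ distance from $g$ to the piecewise polynomials of degree at most $r$ is at most
$$\frac Ch\int_0^h\|\nabla_t^{r+1}g\|_p^p\,dt .$$
The univariate $L^2$ projections are bounded on $L^p$ by a constant depending only on $r$. Apply the theorem on each line parallel to an axis, integrate over the lines, and telescope as in (5). This gives $\|f-P_j\|_p\le C2^{-js}$.

For $Q\in\mathcal G_j$ put $e_Q=\|P_{j+1}-P_j\|_{L^2(Q)}$. Equivalence of norms gives $e_Q\le C|Q|^{1/2-1/p}\|P_{j+1}-P_j\|_{L^p(Q)}$. Hence
$$\sum_{Q\in\mathcal G_j}e_Q^p\le C2^{-j\nu},\qquad\nu=p(s+\tfrac12)-1>0 .$$
Put $M=n^{1/(2s+1)}$, so that $n^{p/2}=M^{1+\nu}$. Since $\min(1,x^2)\le x^p$ for $x\ge0$,
$$H_j:=\sum_{Q\in\mathcal G_j}\min(1,ne_Q^2)\le C\min\big(2^j,M^{1+\nu}2^{-j\nu}\big).\tag{9}$$
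The right side sums over $j$ to $O(M)$.

Subdivide every box with $ne_Q^2>1$, together with all its ancestors. The number of boxes subdivided on level $j$ is at most $\min(2^j,\sum_{i\ge j}H_i)$. This also obeys the bound in (9), with a larger constant. We obtain a dyadic tree with $O(M)$ leaves.

Let $P$ be the piecewise polynomial projection of $f$ on this tree. The functions $(P_{j+1}-P_j)\mathbf 1_Q$ are orthogonal, and $P_j\to f$ in $L^2$. So
$$\|f-P\|^2=\sum_{Q\text{ not subdivided}}e_Q^2\le\frac1n\sum_jH_j=O(M/n).$$
Part (a) now gives the result. ∎

### 6.5 Proof of part (c)

We adapt the optional Pólya tree recursion of Wong and Ma [18]. Fix $r$. For a dyadic box $Q$, both $\tilde g_Q$ and the fitted splitting fractions are determined without reference to the rest of the trunk.

Let $\Lambda_Q$ be the product of $(\tilde g_Q(Y)/|Q|)^\eta$ over the validation points $Y\in Q$. Let $Q_{l0},Q_{l1}$ be the halves of $Q$ along axis $l$. Let $\Theta_{Q,l}$ be the product, over the same points, of the $\eta$-th power of the fitted fraction for the half containing $Y$. Define
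$$\Phi_Q=(d+1)^{-\gamma}\Big(\Lambda_Q+\sum_{l=1}^d\Theta_{Q,l}\,\Phi_{Q_{l0}}\Phi_{Q_{l1}}\Big),$$
omitting the sum at depth $J$.

By induction, $e^{-\gamma r}\Phi_\Omega$ is the total unnormalized posterior weight of order $r$. To draw from $\lambda$, choose $r$ with these weights. Then, from the root down, choose one term of the recursion with probability proportional to its value. Replacing sums by maxima gives the MAP forest. For the predictive density at $x$, add $x$ as a validation point with exponent 1, and divide the new total weight by the old one.

If $Q$ has no validation point, $\Phi_Q$ depends only on its depth. Any other box, containing $n_Q$ observations, costs $O_d(n\,n_Q)$ operations. Each observation lies in at most $(J+1)^d$ boxes, and there are $J$ values of $r$. The total is $O_d(n^2J^{d+1})$. ∎

## 7. Proof of Proposition 5

Put
$$M=\min\{(n/\kappa)^{1/(2s+1)},\ n^{1/(s+1)}\},\qquad\beta=M^{-s}/4,\qquad\tau=\kappa+\beta\le\tfrac34 .$$
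Then $\min(M^{-2s}/\kappa,M^{-s})=M/n$. Therefore
$$\frac M{32n}\le\frac{\beta^2}\tau\le\frac M{4n}.$$

Fix a smooth density $\varphi$ supported in $\{x_1\ge\frac12\}$. Fix a nonzero smooth function $\zeta$ with compact support in $(0,1)^d$, such that $\int\zeta=0$ and $|\zeta|\le1$.

Divide $\Omega\cap\{x_1\le\frac12\}$ into $\lceil M^{s/\alpha_l}\rceil$ equal parts along axis $l$. This gives $M'\ge M$ boxes, carrying affine copies $\zeta_j$ of $\zeta$. For $\sigma\in\{\pm1\}^{M'}$ put
$$f_\sigma=\tau+(1-\tau)\varphi+\beta\sum_j\sigma_j\zeta_j .$$
These are densities bounded below by $\kappa$. Since $\beta\lceil M^{s/\alpha_l}\rceil^{\alpha_l}\le2^{\alpha_l}$, they lie in $\mathcal H(\alpha,L_0,\kappa)$ for some $L_0$ depending only on $\alpha$.

Changing one sign gives a squared Hellinger distance $\varepsilon^2$ with
$$\frac{\beta^2\|\zeta\|_2^2}{2\tau M'}\le\varepsilon^2\le\frac{\beta^2\|\zeta\|_2^2}{\tau M'}\le\frac1{4n}.$$
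The corresponding laws of the sample are thus within total variation distance $\sqrt n\,\varepsilon\le\frac12$. The loss is additive over boxes, so Assouad's lemma bounds the maximal risk below by $M'\varepsilon^2/16\ge cM/n$. ∎
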